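\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Sieving intervals with a few primes left out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacobsthal's function is conjectured to satisfy $J(m)\ll\omega(m)^{1+\epsilon}$, but sieve methods stop at the exponent $2$. We show that if a random set of primes of arbitrarily small density is set aside then, almost surely, $J(m)\ll\omega(m)(\log 2\omega(m))^{O(1)}$ for every $m$ composed of the other primes. For the exponent $1+\epsilon$ it suffices to set aside $O(x^{1-\eta})$ of the primes up to $x$. We also obtain linear sieves for which intervals have sifting limit $1$ rather than $2$, and Brun--Titchmarsh constant less than $2$. For these sieves this answers a question of Selberg.
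\end{abstract}

\maketitle

\section{The background to the problem}

For each prime $p$ let $\Omega_p$ be a set of $g(p)<p$ residue classes mod $p$. We wish to compare
\[
S(\Omega,y,z):=\#\{1\le n\le y:\ n\bmod p\notin\Omega_p\text{ for all }p\le z\}
\]
with $G(z)y$, where $G(z):=\prod_{p\le z}(1-g(p)/p)$. The choice $\Omega_p=\{-x\}$ counts the integers in $(x,x+y]$ that are coprime to $P(z):=\prod_{p\le z}p$.

A bounded function $g$ has \emph{dimension} $\kappa$ if $\sum_{p\le t}g(p)\frac{\log p}p=\kappa\log t+O(1)$. In dimension $1$, with $y=z^v$, the theorem of Jurkat and Richert \cite{JR} gives
\begin{equation}\label{eq:JR}
(f(v)+o(1))G(z)y\le S(\Omega,y,z)\le(F(v)+o(1))G(z)y,
\end{equation}
where $f(v)=0$ for $v\le2$ and $F(v)=2e^\gamma/v$ for $v\le3$. The same bounds hold for any sequence obeying the axioms of the linear sieve, and in that generality they are sharp, because of the parity phenomenon. Selberg \cite{Se} asked whether the truth for intervals might be substantially different.

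Granville \cite{Gr} proved that if there were infinitely many Siegel zeros then intervals would attain both bounds in \eqref{eq:JR}. OpenAI \cite{OA1} has since shown that there are no Siegel zeros (see also \cite{Gr2}). That disposes of these examples, but it does not improve \eqref{eq:JR}.

The best known instance of the question concerns \emph{Jacobsthal's function} $J(m)$, the least $y$ such that any $y$ consecutive integers include one coprime to $m$. If $m$ has $\omega(m)$ distinct prime factors then $J(m)>\omega(m)$, and it has long been conjectured that
\begin{equation}\label{eq:conj}
J(m)\ll_\epsilon\omega(m)^{1+\epsilon}.
\end{equation}
Maier and Pomerance \cite{MP} predicted that $J(P(z))\le z(\log z)^{2+o(1)}$, and the known lower bounds have the shape $z(\log z)^{1-o(1)}$ (see \cite{FGKMT}, and \cite{Fr} for recent work). The upper bounds are far larger. Iwaniec \cite{Iw} proved that $J(m)\ll(\omega(m)\log2\omega(m))^2$, and OpenAI \cite{OA2} improved this to $\omega(m)^2/(\log\log3\omega(m))^2$. The exponent $2$ is the sifting limit in \eqref{eq:JR}.

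We will show that this exponent drops to $1$ as soon as a few primes, chosen at random, are left out.

\begin{cor}\label{cor:1}
Fix $0<\theta\le\frac12$, and place each prime in $\cE$ independently with probability $\theta$. Almost surely,
\[
J(m)\ll_{\cE}\omega(m)(\log2\omega(m))^{A}
\]
for every integer $m>1$ with no prime factor in $\cE$. Here $A=c\log(1/\theta)$ with $c$ an absolute constant.
\end{cor}

For \eqref{eq:conj} itself a much thinner exceptional set will do.

\begin{cor}\label{cor:2}
For each $\epsilon>0$ there is an $\eta>0$ with the following property. Place each prime $p$ in $\cE$ independently with probability $p^{-\eta}$. Almost surely, $J(m)\ll_{\cE}\omega(m)^{1+\epsilon}$ for every integer $m>1$ with no prime factor in $\cE$.
\end{cor}

The order of the quantifiers matters. The set $\cE$ is chosen once, and both $m$ and the interval may then be chosen with full knowledge of it. If $m$ is the product of the primes up to $z$ outside the set $\cE$ of Corollary \ref{cor:1}, then the beta sieve \cite[Chapter 11]{FI} gives an exponent which is $1$ when $\theta=\frac12$, but which tends to $2$ as $\theta\to0$.

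In Corollary \ref{cor:2} the parity obstruction is fully present. Almost surely $\sum_{p\in\cE}p^{-1+\eta/2}<\infty$. Let $\mathcal A$ be the set of $n\in(1,X]$ that have an even number of prime factors, none of them in $\cE$. By the prime number theorem and a convolution, $\mathcal A$ obeys the linear sieve axioms for the primes outside $\cE$, with level $X^{1-\epsilon}$ for every $\epsilon>0$. Yet the primes up to $\sqrt X$ remove all of $\mathcal A$. So no exponent below $2$ follows from those axioms.

We also obtain the right order of magnitude for the sifted set, in every dimension.

\begin{cor}\label{cor:3}
Let $\cE$ be as in Corollary \ref{cor:1}. Almost surely the following holds for every bounded $g$ of dimension $\kappa>0$ that vanishes on $\cE$. If $v>\max\{1,2e^{-1/\kappa}\}$ is fixed, $y=z^v$ and $z$ is large, then
\[
S(\Omega,y,z)\gg G(z)y,
\]
uniformly over all choices of the residue classes.
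\end{cor}

For such sieves the sifting limit for intervals is thus at most $1$ when $\kappa\le1/\log2$, and is less than $2$ for every $\kappa$. The general sifting limits, by contrast, grow linearly with $\kappa$.

For an example of dimension $1$, let $g(2)=1$ and, independently for each odd prime, let
\begin{equation}\label{eq:model}
g(p)=0,\ 1,\ 2\quad\text{with probabilities}\quad\theta,\ 1-2\theta,\ \theta .
\end{equation}
When $\theta$ is small this is a slight perturbation of the sieve of Eratosthenes. Corollary \ref{cor:3} gives a positive lower bound for all $v>1$, although $f(v)=0$ up to $v=2$. The Brun--Titchmarsh bound, which is the case $v=2$ of the upper bound in \eqref{eq:JR}, can be improved too.

\begin{prop}\label{prop:BT}
Fix $0<\theta\le\frac12$ and choose $g$ as in \eqref{eq:model}. There is a $\delta=\delta(\theta)>0$ such that, almost surely, for all large $y$ and all choices of the residue classes,
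\[
S(\Omega,y,\sqrt y)\le(1-\delta)F(2)G(\sqrt y)y .
\]
\end{prop}

So for these sieves the answer to Selberg's question is yes. We have not settled the case in which $g(p)=1$ for every prime. The randomness of $\cE$ is essential to our argument, and \eqref{eq:conj} remains open for $m=P(z)$.

The proofs do not use \cite{OA1} or \cite{OA2}, and their only arithmetic input is classical sieve theory. We borrow two ideas. One is that revealing a few random coordinates destroys correlations. This is the pinning argument of Montanari \cite{Mo} and of Raghavendra and Tan \cite{RT}, a relative of Tao's entropy decrement argument \cite{Ta}. The other is to sieve in stages while changing the measure, as Hough \cite{Ho} and Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BB} did for covering systems.

\section{Exceptional primes}

The three corollaries come from the following result.

\begin{theorem}\label{thm:main}
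Fix an integer $K\ge1$ and $0<\delta<1$. There is a constant $C=C(K,\delta)$ such that the following holds for all large $y$. Let $0<\theta\le\frac12$ and $y=zL=L^u$, where $u\ge2$ and
\begin{equation}\label{eq:L}
L\ge\max\{(\log y)^C,\ u^{C\log(1/\theta)}\}.
\end{equation}
Place each prime $p\le\sqrt z$ in $\cE$ independently with probability $\theta$. Then, with probability at least $1-y^{-2}$, we have
\begin{equation}\label{eq:main}
S(\Omega,y,z)\ge u^{-C\log(1/\theta)}\,G(z)y
\end{equation}
simultaneously for all $\Omega$ such that $g(p)\le K$ for all $p$, $g(p)=0$ for $p\in\cE$, and
\begin{equation}\label{eq:top}
\sum_{\sqrt z<p\le z}\frac{g(p)}p\le1-\delta .
\end{equation}
\end{theorem}

Enlarging $\cE$ only restricts $\Omega$, so the theorem also holds when each prime is placed in $\cE$ independently with probability at least $\theta$.

A union bound cannot work here, since there are $e^{\gg z}$ choices for $\Omega$ and fewer than $2^{\sqrt z}$ for $\cE$. Instead we suppose that many sets $\cE$ admit a counterexample, and regard that counterexample as random. We sieve by the primes up to $\sqrt z$ in stages. At each stage we look at the smaller primes and at a sparse sample of the current ones, and predict which integers each current prime will remove. We have seen too little to know whether that prime is exceptional. If it is, we increase the weight of the integers that it was expected to remove, so that gains and losses balance on average.

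The main point is that the gains do not exceed the losses along any progression used later, however it was chosen, because a progression is specified by only $O(\log y)$ bits. The primes beyond $\sqrt z$ therefore remove no more than their fair share of the weight, and by \eqref{eq:top} some weight survives.

\subsection*{Parameters}
Until the theorem is proved, implied constants depend only on $K$, and $n$ runs over the integers in $[1,y]$. Put $\epsilon=\delta/10$. We choose constants in the order $s,k_0,C_1,C$, each large in terms of $K$, $\delta$ and the earlier ones, with $s\ge4$ and $k_0\ge50$ an integer. Define $w,R,H$ by
\[
L=w^s,\qquad w=R^{k_0},\qquad H=u^{C_1\log(1/\theta)}.
\]
By \eqref{eq:L} we may assume that
\begin{equation}\label{eq:R}
\max\{H,\ 1/\theta,\ (\log y)^K\}\le R^{1/3}.
\end{equation}
Let $k_1$ be the largest integer with $R^{k_1+1}\le\sqrt z$, so that $k_0<k_1\le\log y$. For $k_0\le k\le k_1$ let $W_k$ be the set of primes in $(R^k,R^{k+1}]$. Mertens' theorem gives $\sum_{p\in W_k}1/p\ll1/k$.

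\subsection*{The random counterexample}
Suppose that the theorem fails. For each $\cE$ that admits a counterexample to \eqref{eq:main}, fix one, $\Omega=\Omega(\cE)$. There are at most $\prod_{p\le t}(p+1)^K=e^{O(t)}$ possibilities for $(\Omega_p)_{p\le t}$. Hence there is an event $\mathcal B$, of probability at least $e^{-O(w)}$, on which $\Omega$ is a counterexample and $(\Omega_p)_{p\le w}$ is constant. \emph{From now on $\cE$ is conditioned on $\mathcal B$.} The number
\[
y_0:=G(w)y
\]
is then not random, and $y_0\ge y/R$ by \eqref{eq:R}.

Let $X_p(n)$ be the indicator of $n\bmod p\in\Omega_p$. For a set $T$ of primes write $N_T=\sum_{p\in T}X_p$, and abbreviate $N_{W_k}$ to $N_k$.

\subsection*{Samples}
Let $k_0<k\le k_1$. When working at stage $k$ we write $W=W_{k-1}\cup W_k$. The \emph{data revealed} by a set $T\subset W$ is
\[
\zeta_T:=(\Omega_p:\ p\le R^{k-1}\text{ or }p\in T).
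\]
We write $\E_T$ and $\PP_T$ for expectation and probability conditional on $\zeta_T$.

Choose $\rho$ uniformly from $[R^{-3},2R^{-3}]$, and form $T_k\subset W$ by including each prime independently with probability $\rho$. These choices are independent of $\cE$, and are independent for different $k$.

For $p\in W_k\setminus T$ put $\theta_p=\PP_T(\Omega_p=\emptyset)$. Call $p$ \emph{good} if $\theta_p\ge\theta/2$, and \emph{bad} otherwise.

We write $\mathbf H$, $\mathbf I$ and $\mathbf D$ for entropy, mutual information and relative entropy, and use their standard properties \cite[Chapter 4]{BLM}.

\begin{lemma}\label{lem:bad}
With $T=T_k$ we have $\E\sum_{p\ \mathrm{bad}}1/p\ll1/(\theta R)$.
\end{lemma}

\begin{proof}
Fix $T$, and let $\PP_0$ be the original product law of $\cE$. Given $\zeta_T=a$, the law of $\cE$ is $\PP_0$ conditioned on an event of probability $\PP_0(\mathcal B)\PP(\zeta_T=a)$. Its relative entropy with respect to $\PP_0$ is minus the logarithm of this probability. The average of that over $a$ is
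\[
\log(1/\PP_0(\mathcal B))+\mathbf H(\zeta_T)\ll R^{k-1}+|T|\log y .
\]
Relative entropy with respect to a product law is at least the sum of the relative entropies of the coordinates. A bad prime has $\PP_T(p\in\cE)\le\theta_p<\theta/2$, and so contributes at least $\theta/8$. Since $\E|T_k|\le2R^{k-2}$, the expected number of bad primes is $\ll R^{k-1}/\theta$. Each of them exceeds $R^k$.
\end{proof}

\section{What a single progression can see}

A \emph{progression} will mean a set $Z=\{1\le n\le y:\ n\equiv a\pmod d\}$ with $d\le z$, so that $|Z|\ge L-1$. It is \emph{$j$-rough} if $d$ has no prime factor $\le R^{j+1}$. We write $\langle h\rangle_Z$ for the mean of $h$ on $Z$. We also allow $Z=\emptyset$, with $\langle h\rangle_\emptyset=0$.

Throughout this section we fix a stage $k$. If $Z$ is $k$-rough and $p\in W$ then $p\nmid d$, so that
\begin{equation}\label{eq:small}
\langle X_p\rangle_Z\le K\Big(\frac1p+\frac1{L-1}\Big)\le\frac{3K}w\le\frac\theta2R^{-40},
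\end{equation}
whatever $\Omega_p$ may be.

Let $Z$ now be a random $k$-rough progression. It may depend on $\Omega$ in any way, but we require the pair $(\Omega,Z)$ to be independent of the choice of $\rho$ and $T_k$.

\begin{lemma}\label{lem:pin}
Suppose that for each $T\subset W$ and $p\in W\setminus T$ we have a function $h_p(n)\ge0$, determined by $T$, $\zeta_T$ and $\Omega_p$. Suppose also that $h_p$ always has mean at most $R^{-40}$ on every $k$-rough progression, and that $\sum_p\E_Th_p(n)\le1$ for all $n$. For fixed $T$ put
\[
\Delta(T)=\E\sum_{p\in W\setminus T}\langle h_p-\E_Th_p\rangle_Z .
\]
Then $\E|\Delta(T_k)|\le R^{-16}$.
\end{lemma}

\begin{proof}
Fix $T$ and $p$. Let $P$ be the law of $(\zeta_T,\Omega_p,Z)$. Let $Q$ be the law obtained from $P$ by making $\Omega_p$ and $Z$ conditionally independent given $\zeta_T$, with their conditional laws unchanged. Then $\mathbf D(P\|Q)=\mathbf I(Z;\Omega_p\mid\zeta_T)$.

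The variable $\xi=\langle h_p\rangle_Z$ lies in $[0,R^{-40}]$, and $\E_Q\xi=\E\langle\E_Th_p\rangle_Z$. For $t=\pm R^{20}$ we have $e^{t\xi}\le1+t\xi+t^2\xi^2\le1+(t+1)\xi$. The variational inequality for relative entropy therefore gives
\[
t\,\E_P\xi\le\mathbf D(P\|Q)+\log\E_Qe^{t\xi}\le\mathbf D(P\|Q)+(t+1)\E_Q\xi .
\]
Summing over $p$ we obtain
\[
|\Delta(T)|\le R^{-20}(\mathcal I(T)+1),\quad\text{where }\mathcal I(T):=\sum_{p\in W\setminus T}\mathbf I(Z;\Omega_p\mid\zeta_T).
\]

Let $\pi_\rho(T)=\rho^{|T|}(1-\rho)^{|W|-|T|}$ and $\phi(\rho)=\sum_T\pi_\rho(T)\mathbf H(Z\mid\zeta_T)$. Since
\[
\mathbf I(Z;\Omega_p\mid\zeta_T)=\mathbf H(Z\mid\zeta_T)-\mathbf H(Z\mid\zeta_{T\cup\{p\}}),
\]
differentiating gives
\[
\sum_T\pi_\rho(T)\mathcal I(T)=-(1-\rho)\phi'(\rho)\le-\phi'(\rho).
\]
Now $0\le\phi\le\mathbf H(Z)\le2\log y$. Averaging over $\rho$ yields $\E\,\mathcal I(T_k)\le2R^3\log y$, and the result follows.
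\end{proof}

Several primes of $W$ may remove the same integer, and we must not compensate for that integer more than once. We therefore predict only isolated removals. Let $Y_k(n)$ be the indicator of the event that $N_k(n)=1$ and $N_{k-1}(n)=0$. For $T\subset W$ let
\[
\overline N_T=\E_TN_{W\setminus T}.
\]
For $p\in W_k\setminus T$, writing $T'=T\cup\{p\}$, define
\[
X_p'=X_p\,\one_{N_T=0}\,\max\{0,1-\overline N_{T'}\}\quad\text{and}\quad q_p=\E_TX_p' .
\]
These are all functions of $n$.

Both $X_p$ and $N_T$ are determined by $\zeta_{T'}$, and $\PP_{T'}(N_{W\setminus T'}=0)\ge1-\overline N_{T'}$. So $q_p(n)$ is at most the probability, given $\zeta_T$, that $p$ is the only prime of $W$ to remove $n$. Hence
\begin{equation}\label{eq:qupper}
\sum_{p\in W_k\setminus T}q_p\le\E_TY_k\le1 .
\end{equation}
On the other hand $X_p'\ge X_p(1-N_T-\overline N_{T'})$, and so
\begin{equation}\label{eq:qlower}
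q_p\ge\E_T\big(X_p-X_pN_{W\setminus\{p\}}\big).
\end{equation}

The \emph{compensation} at stage $k$ is, with $T=T_k$,
\[
B_k:=\sum_{p\ \mathrm{good}}\frac{\one_{\Omega_p=\emptyset}}{\theta_p}\,q_p .
\]
By \eqref{eq:qupper} it satisfies
\begin{equation}\label{eq:B}
0\le B_k\le\frac2\theta\quad\text{and}\quad\E_TB_k=\sum_{p\ \mathrm{good}}q_p\le\E_TY_k .
\end{equation}
We now show that the last inequality remains essentially true on $Z$.

\begin{prop}\label{prop:step}
Let $U(n)\in[0,H]$ be determined by $(\Omega_p)_{p\le R^{k-1}}$. Then
\[
\E\,\langle U(B_k-Y_k)\rangle_Z\le R^{-10}.
\]
\end{prop}

\begin{proof}
Put $U'=U/H$. We apply Lemma \ref{lem:pin} three times, and each time \eqref{eq:small} supplies the bound on the means.

First take $h_p=U'\one_{\Omega_p=\emptyset}\,q_p/\theta_p$ for good $p$, and then take $h_p=U'X_p'$ for $p\in W_k\setminus T$. In both cases $h_p=0$ for the other primes, and $\sum_p\E_Th_p\le1$ by \eqref{eq:qupper}. We obtain
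\begin{equation}\label{eq:two}
\E\langle U'B_k\rangle_Z\le\E\Big\langle U'\sum_pq_p\Big\rangle_Z+R^{-16}\le\E\Big\langle U'\sum_pX_p'\Big\rangle_Z+2R^{-16},
\end{equation}
the sums being over $p\in W_k\setminus T$.

Next we have, pointwise,
\[
Y_k\ge\sum_{p\in W_k\setminus T}X_p\,\one_{N_T=0}\,\one_{\overline N_{T'}\le1}\,(1-N_{W\setminus T'}).
\]
Indeed a term on the right can be positive only if $p$ is the sole prime of $W$ to remove $n$. Therefore
\begin{equation}\label{eq:third}
\sum_pX_p'-Y_k\le\sum_{p\in W_k\setminus T}X_p\,\one_{N_T=0}\,\one_{\overline N_{T'}\le1}\,(N_{W\setminus T'}-\overline N_{T'}).
\end{equation}
Average the right side over $T$ with the weights $\pi_\rho(T)=\frac{1-\rho}\rho\pi_\rho(T')$, and collect the terms with a given $T'$. The result is
\[
\frac{1-\rho}\rho\sum_{T'\subset W}\pi_\rho(T')\,\chi_{T'}\,(N_{W\setminus T'}-\overline N_{T'}),
\]
where $\chi_{T'}$ is the indicator of the event that $N_{T'}=N_{T'\cap W_k}=1$ and $\overline N_{T'}\le1$. This indicator is determined by $\zeta_{T'}$.

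Now rename $T'$ as $T$, and apply Lemma \ref{lem:pin} with $h_p=U'\chi_TX_p$ for $p\in W\setminus T$. This is permitted because $\sum_p\E_Th_p=U'\chi_T\overline N_T\le1$. As $1/\rho\le R^3$, we deduce from \eqref{eq:third} that
\[
\E\Big\langle U'\Big(\sum_pX_p'-Y_k\Big)\Big\rangle_Z\le R^{-13}.
\]
Add this to \eqref{eq:two} and multiply by $H\le R^{1/3}$.
\end{proof}

\section{Sieving with compensation}

For $k_0-1\le k\le k_1$ let $A_k(n)$ be the indicator that $n$ survives all the primes up to $R^{k+1}$. Thus $A_k=(1-I_k)A_{k-1}$ for $k\ge k_0$, where $I_k=\one_{N_k>0}$. Put $V_{k_0-1}=V_{k_0}=1$ and
\[
V_k=V_{k-1}+B_kV_{k-2}\one_{V_{k-2}\le H}\qquad(k_0<k\le k_1).
\]
Our weights are
\[
M_k=A_kV_k,\quad\text{and we write}\quad U_k=M_{k-2}\one_{V_{k-2}\le H}\ \text{ for }k>k_0 .
\]
The delay of two stages ensures that $U_k$ and $V_{k-2}$ are determined by $(\Omega_p)_{p\le R^{k-1}}$ and the samples $T_i$ with $i\le k-2$.

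The sequence $V_k$ is non-decreasing, and $V_k\le5V_{k-2}/\theta$ by \eqref{eq:B}. It increases at most once more after first exceeding $H$. Hence
\begin{equation}\label{eq:max}
0\le M_k\le5H/\theta .
\end{equation}

Let $F_k=I_kM_{k-1}\one_{V_{k-2}>H}$, the weight removed at stage $k$ from integers that are no longer being compensated. With the convention $B_{k_0}U_{k_0}=0$, the definitions give, for $k>k_0$,
\begin{gather}
M_k-M_{k-1}=(1-I_k)(1-I_{k-1})B_kU_k-I_kM_{k-1},\label{eq:diff}\\
F_k+Y_kU_k\ \le\ I_kM_{k-1}\ \le\ F_k+N_k(U_k+B_{k-1}U_{k-1}).\label{eq:loss}
\end{gather}

For a combination $\mu=\sum_Zc_Z\one_Z$ of progressions, with $c_Z\ge0$, we write $\|\mu\|=\sum_Zc_Z/d_Z$, where $d_Z$ is the modulus of $Z$.

\begin{lemma}\label{lem:fair}
Let $k_0-1\le j\le k_1$. Let $\mu$ be a random non-negative combination of $j$-rough progressions, determined by $\Omega$ and the samples $T_i$ with $i>j$. If $\|\mu\|\le R^2$ always, then
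\[
\E\sum_nM_j(n)\mu(n)\le\big((1+\epsilon)\E\|\mu\|+R^{-5}\big)y_0 .
\]
\end{lemma}

\begin{proof}
Let $Z$ be a progression whose modulus $d$ has no prime factor $\le w$. Since $y/d\ge w^s$ and $s$ is large, the fundamental lemma of the sieve \cite[Theorem 2.5]{HR} gives
\begin{equation}\label{eq:FL}
(1-\epsilon)\frac{y_0}d\le\sum_{n\in Z}A_{k_0-1}(n)\le(1+\epsilon)\frac{y_0}d .
\end{equation}
As $M_{k_0}\le M_{k_0-1}=A_{k_0-1}$, this proves the lemma for $j\le k_0$, without the term $R^{-5}$.

Now let $k_0<k\le j$. We have $\sum_Zc_Z|Z|\le2R^2y$. Given $\mu$, select the progression $Z$ with probability $c_Z|Z|/(2R^2y)$, and otherwise take $Z=\emptyset$. By \eqref{eq:diff} and \eqref{eq:loss} we have $M_k-M_{k-1}\le U_k(B_k-Y_k)$. Condition on the samples other than $T_k$ and apply Proposition \ref{prop:step}, to get
\[
\E\sum_n(M_k-M_{k-1})\mu\le2R^2y\,\E\langle U_k(B_k-Y_k)\rangle_Z\le2R^{-8}y\le2R^{-7}y_0 .
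\]
There are at most $\log y$ stages, so the result follows on summing over $k$.
\end{proof}

Next we show that little is lost by stopping the compensation at $H$.

\begin{lemma}\label{lem:cap}
We have $\E\sum_{k_0<k\le k_1}\sum_nF_k(n)\le\epsilon y_0$.
\end{lemma}

\begin{proof}
Let $\Psi_k=M_k\log V_k$, so that $\Psi_{k_0}=0$ and $\Psi_{k_1}\ge0$. Then
\[
\Psi_k-\Psi_{k-1}=A_k(V_k\log V_k-V_{k-1}\log V_{k-1})-I_kM_{k-1}\log V_{k-1}.
\]
The first term is at most $B_kU_k(1+\log V_k)\le B_kU_k(\log V_{k-2}+\log(5e/\theta))$. By \eqref{eq:loss}, the subtracted term is at least $F_k\log H+Y_kU_k\log V_{k-2}$. Therefore
\[
\Psi_k-\Psi_{k-1}\le(B_k-Y_k)U_k\log V_{k-2}+B_kU_k\log(5e/\theta)-F_k\log H .
\]
Condition on all the samples and on $\zeta_{T_k}$, which fixes $U_k$ and $V_{k-2}$. By \eqref{eq:B}, the first term on the right has expectation at most $0$, and $\E B_kU_k\le\E N_kM_{k-2}$. Sum over $k$ and $n$, and use Lemma \ref{lem:fair} with $j=k-2$ and $\mu=N_k$. This gives
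\[
\log H\cdot\E\sum_k\sum_nF_k\ll y_0\log(1/\theta)\Big(1+\sum_{w<p\le y}\frac1p\Big)\ll y_0\log(1/\theta)\log(su).
\]
Since $\log H=C_1\log(1/\theta)\log u$ and $C_1$ is large, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that the total weight is almost conserved. By \eqref{eq:diff} and \eqref{eq:loss}, with $N_{k_1+1}:=0$,
\[
M_{k_0}-M_{k_1}\le\sum_{k_0<k\le k_1}\Big(U_k(N_k-B_k)+U_kB_k(N_{k-1}+N_k+N_{k+1})+F_k\Big).
\]
At stage $k$, with $T=T_k$, the estimates \eqref{eq:qlower} and \eqref{eq:B} give $\E_T(N_k-B_k)\le\E_T\mu_k'$, where
\[
\mu_k'=N_T+\sum_{p\ \mathrm{bad}}X_p+\sum_{\substack{p,p'\in W\\ p\ne p'}}X_pX_{p'} .
\]
Since $q_p\le\E_TX_p$, we also have $B_k(N_{k-1}+N_k+N_{k+1})\le\mu_k''$, where
\[
\mu_k''=(N_{k-1}+N_k+N_{k+1})\sum_{p\ \mathrm{good}}\frac{\one_{\Omega_p=\emptyset}}{\theta_p}\,\E_TX_p .
\]
Writing $\mu_k=\mu_k'+\mu_k''$, we deduce that
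\begin{equation}\label{eq:conserve}
\E\sum_n(M_{k_0}-M_{k_1})\le\sum_{k_0<k\le k_1}\E\sum_n(M_{k-2}\,\mu_k+F_k).
\end{equation}

In $\mu_k''$ no prime is paired with itself, because $X_p=0$ when $\Omega_p=\emptyset$. So $\mu_k$ is a non-negative combination of residue classes whose moduli are primes, or products of two distinct primes, from $(R^{k-1},\sqrt z\,]$. These are $(k-2)$-rough progressions. Moreover $\mu_k$ is determined by $\Omega$ and $T_k$, and $\|\mu_k\|\ll1/\theta$ always. Thus Lemma \ref{lem:fair} applies with $j=k-2$.

Each prime lies in $T_k$ with probability at most $2R^{-3}$, and $\E_T\one_{\Omega_p=\emptyset}=\theta_p$. Together with Lemma \ref{lem:bad} this gives
\[
\E\|\mu_k\|\ll\frac1{\theta R}+\frac1{k^2},\quad\text{so that}\quad\sum_{k_0<k\le k_1}\E\|\mu_k\|\ll\frac1{k_0}
\]
by \eqref{eq:R}. Also $\sum_nM_{k_0}\ge(1-\epsilon-O(1/k_0))y_0$ by \eqref{eq:FL}. As $k_0$ is large, \eqref{eq:conserve} and Lemmas \ref{lem:fair} and \ref{lem:cap} yield
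\[
\E\sum_nM_{k_1}(n)\ge(1-3\epsilon)y_0 .
\]

It remains to sieve by the large primes. Let $\mu=\sum_{R^{k_1+1}<p\le z}X_p$. Since $R^{k_1+2}>\sqrt z$, hypothesis \eqref{eq:top} gives $\|\mu\|\le1-\delta+O(1/k_0)\le1-9\epsilon$. By Lemma \ref{lem:fair} with $j=k_1$,
\[
\E\sum_nM_{k_1}(n)\mu(n)\le(1-7\epsilon)y_0 .
\]
Now $M_{k_1}(n)(1-\mu(n))$ is positive only if $n$ survives every prime up to $z$. By \eqref{eq:max}, therefore,
\[
\E\,S(\Omega,y,z)\ge\frac\theta{5H}\,\E\sum_nM_{k_1}(1-\mu)\ge\frac{4\epsilon\theta}{5H}\,y_0\ge u^{-C\log(1/\theta)}y_0 .
\]
But $y_0\ge G(z)y$, and $\Omega$ always violates \eqref{eq:main}. This contradiction proves the theorem.
\end{proof}

\section{Jacobsthal's problem and Selberg's question, when there are exceptional primes}

\begin{proof}[Proof of Corollaries \ref{cor:1} and \ref{cor:2}]
Take $K=1$ and $\delta=\frac14$ in Theorem \ref{thm:main}. Then \eqref{eq:top} holds automatically for large $z$, as $\log2<\frac34$. We will choose $L$ and $\theta$ as functions of $y$ satisfying \eqref{eq:L}. By the Borel--Cantelli lemma, the conclusion of the theorem then holds almost surely for all large integers $y$.

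Let $m$ have no prime factor in $\cE$, and let $x$ be any integer. Put $\Omega_p=\{-x\}$ if $p\mid m$, and $\Omega_p=\emptyset$ otherwise. We have $G(z)\gg1/\log y$. So by \eqref{eq:L} and \eqref{eq:main}, at least $y/L^2$ integers in $(x,x+y]$ share no prime factor $\le z$ with $m$. Each prime greater than $z$ divides at most $2L$ integers in this interval. Hence
\[
J(m)\le y\quad\text{whenever}\quad2L^3\omega(m)<y .
\]

For Corollary \ref{cor:1} take $L=(\log y)^{2C\log(1/\theta)}$. Then \eqref{eq:L} holds because $u\le\log y$, and we obtain $A=6C\log(1/\theta)$.

For Corollary \ref{cor:2} fix $u>3$ with $u/(u-3)\le1+\epsilon$, and let $\eta=1/(Cu\log u)$. Each prime up to $y$ lies in $\cE$ with probability at least $\theta:=y^{-\eta}$. Moreover $u^{C\log(1/\theta)}=y^{1/u}=L$, so \eqref{eq:L} holds. We obtain $J(m)\ll\omega(m)^{u/(u-3)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
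Almost surely, for each triple of integers $K\ge1$, $1/\delta\ge2$ and $u\ge2$, the conclusion of Theorem \ref{thm:main} holds for all large integers $y$. Given $g$ and $v$, choose $u$ so large that
\[
v':=v(1-1/u)>\max\{1,2e^{-1/\kappa}\}.
\]
Put $z'=\lfloor y\rfloor^{1-1/u}$, which exceeds $z$, and discard the sets $\Omega_p$ with $p>z$. By partial summation,
\[
\sum_{\sqrt{z'}<p\le z}\frac{g(p)}p=\kappa\max\{0,\log(2/v')\}+o(1),
\]
and the main term is less than $1$. So \eqref{eq:top} holds at $z'$ for some fixed $\delta$, and the result follows from \eqref{eq:main}.
\end{proof}

For the upper bound a simpler argument suffices. If the primes with $g(p)=2$ all have two nearly empty classes, then so do almost all primes of that size, and this is more than the large sieve allows.

\begin{proof}[Proof of Proposition \ref{prop:BT}]
Almost surely $\sum_p(g(p)-1)\frac{\log p}p$ converges, so that $g$ has dimension $1$. Put $Y=e^\gamma G(\sqrt y)y$, and let $\mathcal R$ be the set of primes in $(y^{2/5},y^{3/7}]$. Let $\mathcal S$ be the set of $n\le y$ that survive the primes up to $y^{1/3}$. By \eqref{eq:JR} we have $|\mathcal S|\le(1+o(1))Y$.

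Call $p\in\mathcal R$ \emph{light} if some two classes mod $p$ together contain at most $\delta^{1/4}|\mathcal S|/p$ elements of $\mathcal S$, and \emph{heavy} otherwise. There are only $\exp(O(y^{1/3}))$ possibilities for $\mathcal S$, and $\sum_{p\in\mathcal R}p^{-2}\ll y^{-2/5}$. By Hoeffding's inequality and the Borel--Cantelli lemma we therefore have, almost surely,
\begin{equation}\label{eq:heavy}
\sum_{\substack{p\ \mathrm{heavy}\\ g(p)=2}}\frac1p=\theta\sum_{p\ \mathrm{heavy}}\frac1p+o(1),
\end{equation}
uniformly over these possibilities. (It suffices to consider integers $y$.)

Suppose that $S(\Omega,y,\sqrt y)>(1-\delta)Y$, and put $N=\sum_{p\in\mathcal R}X_p$. At most $2\delta Y$ elements of $\mathcal S$ have $N>0$. Applying the upper bound in \eqref{eq:JR} to progressions with moduli $p$ and $pp'\le y^{6/7}$ gives $\sum_{n\in\mathcal S}N(n)^2\ll Y$. Hence $\sum_{n\in\mathcal S}N(n)\ll\delta^{1/2}Y$ by the Cauchy--Schwarz inequality. Each heavy prime with $g(p)=2$ contributes more than $\delta^{1/4}|\mathcal S|/p$ to this sum. So by \eqref{eq:heavy},
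\begin{equation}\label{eq:fewheavy}
\sum_{p\ \mathrm{heavy}}\frac1p\ll\frac{\delta^{1/4}}\theta .
\end{equation}

For every light prime, replace $\Omega_p$ by two classes that witness its lightness. The new system $\Omega'$ satisfies
\begin{equation}\label{eq:new}
S(\Omega',y,\sqrt y)\ge(1-\delta-\delta^{1/4})Y .
\end{equation}
Let
\[
\Sigma(t)=\sum_{\substack{q\le t\\ q\ \mathrm{squarefree}}}\ \prod_{p\mid q}\frac{g(p)}{p-g(p)},
\]
and define $\Sigma'$ in the same way for $\Omega'$. With $Q=\sqrt y/\log y$, the large sieve \cite[Theorem 7.14]{IK} gives $S(\Omega',y,\sqrt y)\le(y+Q^2)/\Sigma'(Q)$. In dimension $1$ we have $\Sigma(t)\sim e^{-\gamma}/G(t)$ by \cite[Lemma 5.4]{HR}. Thus $\Sigma(Q)\sim y/Y$, and $\Sigma(Q/p)\ge\frac18\Sigma(Q)$ for $p\in\mathcal R$. Using \eqref{eq:fewheavy},
\[
\Sigma'(Q)\ge\Sigma(Q)+\sum_{p\ \mathrm{light}}\frac{2-g(p)}p\,\Sigma(Q/p)\ge\Big(1+\frac18\log\frac{15}{14}-O\Big(\frac{\delta^{1/4}}\theta\Big)\Big)\frac yY .
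\]
This contradicts \eqref{eq:new} if $\delta$ is a sufficiently small multiple of $\theta^4$.
\end{proof}

\end{document}
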